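\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\bs}{\bar{s}}

\title{A Short Proof of Concentration for Power-of-$d$ Choices\\
in the Sub-Halfin-Whitt Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ identical exponential servers fed by Poisson arrivals of rate
$n-n^{1-\gamma}$, with $\gamma\in(0,1/2)$, where each job joins the shortest of
$\lfloor d\rfloor$ sampled queues. Varma, Castro and Maguluri showed that if
$d^m=2mn^\gamma\log d$ and $d=\Omega(\log^3 n)$, then in steady state almost all
queues have length $m$. They also determined, to leading order, the number of
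queues of each smaller length. Their proof is an iterative state space collapse.

We give a short, self-contained proof of this theorem, including its explicit
error bounds. We compare the system with equilibria of a slightly perturbed ODE,
which we call barriers. The total excess of the state over a barrier has a drift
that telescopes, and setting the mean drift to zero gives a one-line recursion
for the tail probabilities of all coordinates together. The proof needs only
$d=\Omega(\log^2 n)$ and no upper bound on the buffer size.
\end{abstract}

\section{Introduction}

Jobs arrive in a Poisson stream at $n$ unit-rate servers, each with its own
queue, and must be assigned to a server on arrival. Random routing uses no
information about the queues, while Join the Shortest Queue (JSQ) inspects all
of them. Power-of-$d$ choices lies between the two: it inspects $d$ random
queues and picks a shortest one. The basic question is how the queue lengths
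depend on $d$ when the system is large and heavily loaded.

In the sub-Halfin-Whitt regime, the arrival rate is $\lambda=n-n^{1-\gamma}$ with
$\gamma\in(0,1/2)$, and the answer is known. If $d$ is roughly $n^{\gamma/m}$,
then nearly every queue holds $m$ jobs \cite{BL,BFL,VCM}. The existing proofs are
long, because they control the coordinates of the state in stages, each stage
relying on the earlier ones. This paper proves the main theorem of \cite{VCM}
with one drift computation for the lower bound and one for the upper bound. We
first place the regime in context.

\subsection{Many-Server-Heavy-Traffic Regimes}

\textbf{Mean field.} When $\lambda/n<1$ and $d\ge2$ are fixed and $n\to\infty$,
the stationary state concentrates at the fixed point of an ODE, and queue lengths
have a doubly exponential tail \cite{VDK,Mitz,LM}. If also $d\to\infty$, then
waiting disappears in the limit \cite{MBLW}.

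\textbf{Many-server-heavy-traffic.} When $\lambda=n-n^{1-\gamma}$, the behavior
of JSQ depends on $\gamma$. It has a diffusion limit in the Halfin-Whitt regime
$\gamma=1/2$ \cite{EG}, and a positive limiting delay in the nondegenerate
slowdown regime $\gamma=1$ \cite{GW}. For $\gamma<1/2$, its waiting probability
vanishes, and so does that of Power-of-$d$ with $d\ge n^\gamma\log n$ \cite{LY}.
The theorem considered here describes what happens for smaller $d$.

\subsection{Main Contributions}

\textbf{Finite and Infinite Delay:} We reprove Theorem~1 of \cite{VCM}, together
with its quantitative forms, Theorems~2 and~3 of that paper. One argument covers
both bounded $m$ (finite delay) and $m\to\infty$ (infinite asymptotic delay). Our
error terms are no larger than those in \cite{VCM}, and our hypotheses are
slightly weaker; see Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
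\hline
 & Choices $d$ & Buffer $b\ge m$ & Failure probability\\
\hline
\cite{VCM} & $\Omega(\log^3 n)$ & $O(\log^3 n)$ & $n^{-(m\log n)/9}$\\
This paper & $\Omega(\log^2 n)$ & any & $n^{-(m\log n)/4}$\\
\hline
\end{tabular}
\caption{The concentration theorem for $\gamma\in(0,1/2)$.}\label{tab}
\end{table}

\textbf{Methodological Contribution:} Let $s_i$ be the number of queues with at
least $i$ jobs. We construct an explicit family of barriers $\sigma(t)$ at which
every coordinate has drift exactly $-t$. A single coordinate above its barrier
need not drift downward. However, the \emph{sum} of the coordinates that are
above their barriers does, because the terms linking neighboring coordinates
cancel. This cancellation uses only monotonicity, so it holds throughout the
state space. We therefore need no preliminary collapse, no bootstrapping, and no
linearization of the drift. The two bounds are proved independently, and the
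scaling of the parameters enters only through one deterministic lemma.

\subsection{Related Work}

The closest papers are \cite{BL,BFL,VCM}. Brightwell and Luczak \cite{BL}, and
Brightwell, Fairthorne and Luczak \cite{BFL}, first proved results of this type,
for somewhat different parameter ranges. They follow a sequence of linear
functionals of the state through time, showing that each in turn reaches a good
range and stays there. They also obtain mixing times and treat some
$\gamma\ge1/2$, which we do not. Varma, Castro and Maguluri \cite{VCM} work in
steady state with the iterative state space collapse of Liu, Gong and Ying
\cite{LGY}. Their proof uses nested inductions over sequences of Lyapunov
functions, organized into fifteen lemmas and three claims, and their upper bound
depends on their lower bound.

Liu and Ying \cite{LY} treat the zero-delay case by Stein's method. Bhamidi,
Budhiraja and Dewaskar \cite{BBD} prove process-level limits for growing $d$.
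Recently, Kalimulina \cite{Kal} used a weighted entropy and stationary balance
identities to study fixed $d$ at load $1-1/n$, where the limiting profile is
random.

Our ingredients are classical. The ODE, its fixed point and its monotonicity go
back to \cite{VDK,Mitz}. Mitzenmacher \cite{Mitz} used a weighted $\ell^1$
distance as a Lyapunov function for the ODE, and Luczak and McDiarmid \cite{LM}
used an $\ell^1$-nonexpansive coupling for the stochastic system.
Lemma~\ref{lem:comp} is a discrete version of Kato's inequality \cite{Kato}. It
reflects the principle of Crandall and Tartar \cite{CT} that order-preserving,
conservative maps are $L^1$-nonexpansive. Obtaining a tail recursion from the
stationary drift of a truncated function is the method of Bertsimas, Gamarnik and
Tsitsiklis \cite{BGT}. Our contribution is to combine these ideas along a
suitable family of barriers. No result from these papers is assumed below.

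\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, $x^+=\max\{x,0\}$, and $\E{X;A}$ for the
expectation of $X$ times the indicator of $A$. Logarithms are natural.
Asymptotic notation refers to $n\to\infty$ with $\gamma$ fixed.

\section{Model}

There are $n$ servers with independent exponential service times of rate one.
Each queue holds at most $b<\infty$ jobs, including the one in service. Jobs
arrive at rate $\lambda=n(1-\epsilon)$, where $\epsilon=n^{-\gamma}$. An arriving
job samples $D=\lfloor d\rfloor$ queues uniformly with replacement and joins a
shortest one. It is lost if that queue is full.

Let $s_i$ be the number of queues with at least $i$ jobs, so that $s_0=n$ and
$s_i=0$ for $i>b$. Define
\[
f(x)=\lambda\min\{1,(x^+/n)^D\},\qquad x\in\mathbb{R}.
\]
This function is nondecreasing and $D$-Lipschitz, with values in $[0,\lambda]$.
Jobs that sample only queues of length at least $i$ arrive at rate $f(s_i)$.
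Hence, for $i\in[b]$, the coordinate $s_i$ increases by one at rate
$f(s_{i-1})-f(s_i)$ and decreases by one at rate $s_i-s_{i+1}$. Both rates are at
most $n$. The drift of $s_i$ is $\mu_i(s)$, where for any real sequence $x$ we
put
\[
\mu_i(x)=f(x_{i-1})-f(x_i)-x_i+x_{i+1}.
\]
The chain is finite and irreducible, and $\bs$ denotes a state drawn from its
stationary distribution. The only probabilistic fact we need is that the drift of
any function of the state has mean zero at $\bs$.

\section{Results and Insights}

\subsection{Intuition: ODE Approximation}

With infinite buffers, the ODE $\dot x_i=\mu_i(x)$ has the fixed point given by
$s_0^*=n$ and $s_i^*=f(s_{i-1}^*)$. Explicitly,
\[
s_i^*=n(1-\epsilon)^{N_i},\qquad N_i=1+D+\dots+D^{i-1}.
\]
Thus $s_i^*$ is close to $n-n\epsilon d^{i-1}$ as long as $\epsilon d^{i-1}$ is
small. We choose $d$ and a positive integer $m$ so that
\begin{equation}\label{eq:d}
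d^m=2mn^\gamma\log d .
\end{equation}
Then $s_{m+1}^*$ is about $n/d^{2m}$, and the fixed point falls from nearly $n$
to $o(n)$ between levels $m$ and $m+1$. The predicted number of queues with fewer
than $i\in[m]$ jobs is
\[
M_i:=n\epsilon d^{i-1}=\frac{2mn\log d}{d^{m-i+1}} .
\]

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Fix $\gamma\in(0,1/2)$. Let $m=m_n$ be positive integers and let $d=d_n$ satisfy
\eqref{eq:d} and $d=\Omega(\log^2 n)$. Let $b=b_n\ge m$. For all large $n$, with
probability at least $1-n^{-(m\log n)/4}$,
\[
\bs_i=\begin{cases}
n-\dfrac{2mn\log d}{d^{m-i+1}}\,(1+o(1)) & \text{for all } i\in[m],\\[2mm]
o(n) & \text{for } i=m+1,\\
0 & \text{for all } i\ge m+2.
\end{cases}
\]
The $o(\cdot)$ terms have deterministic bounds that do not depend on $i$ or $b$.
\end{theorem}

The condition $b\ge m$ is necessary, since otherwise $\bs_m=0$, and it is
implicit in \cite{VCM}.

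Put $L=m\log d$, so that \eqref{eq:d} reads $\epsilon d^m=2L$, or
$L-\log(2L)=\gamma\log n$. Since $d\to\infty$, we have $L\to\infty$, and
therefore
\begin{equation}\label{eq:scale}
L\sim\gamma\log n,\qquad m=o(\log n),\qquad d^m=n^{\gamma+o(1)},\qquad mL/d\to0 .
\end{equation}

\subsubsection{Matching Upper and Lower Bounds}

Theorem~\ref{thm:main} follows from two explicit bounds. For $i\in[m]$, let
\[
R_i=4md^{i-1}\sqrt{mn}\log n+16m^2\frac{n\log^2 d}{d^{m-i+2}} .
\]

\begin{theorem}\label{thm:lower}
Under the hypotheses of Theorem~\ref{thm:main}, for all large $n$, with
probability at least $1-\frac12n^{-(m\log n)/4}$,
\[
\bs_i\ge n-M_i-R_i\quad\text{for all } i\in[m].
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
Under the hypotheses of Theorem~\ref{thm:main}, for all large $n$, with
probability at least $1-\frac12n^{-(m\log n)/4}$,
\[
\bs_i\le n-M_i+R_i\quad\text{for all } i\in[m],\qquad
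\bs_{m+1}\le\frac{4n}{d^{2m}}+2\sqrt{mn}\log n,\qquad
\bs_{m+2}=0 .
\]
\end{theorem}

Term by term, these bounds imply Theorems~2 and~3 of \cite{VCM}. We prove them in
Sections~\ref{sec:lower} and~\ref{sec:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:scale}, the ratio $R_i/M_i=4m^{3/2}n^{\gamma-1/2}\log n+8L/d$ tends
to zero, and it does not depend on $i$. The bound on $\bs_{m+1}$ is $o(n)$, and
$\bs_i\le\bs_{m+2}$ for $i\ge m+2$. A union bound over Theorems~\ref{thm:lower}
and~\ref{thm:upper} completes the proof.
\end{proof}

\subsection{Barriers and Level Crossing}

\textbf{Barriers:} For $t\in\mathbb{R}$, define
\[
\sigma_0(t)=n,\qquad
\sigma_i(t)=f(\sigma_{i-1}(t))+(m+2-i)\,t\quad\text{for } i\in[m+2].
\]
Thus $\sigma_i(0)=s_i^*$. For $i\in[m+1]$, we have
\begin{align}
\mu_i(\sigma(t))&=-t,\label{eq:drift}\\
\sigma_i(t+h)&\ge\sigma_i(t)+h\quad\text{for } h\ge0,\label{eq:slope}\\
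|\sigma_i(t)-s_i^*|&\le(m+1)N_i\,|t|.\label{eq:lip}
\end{align}
Indeed, $\mu_i(\sigma(t))=-(m+2-i)t+(m+1-i)t$, which is \eqref{eq:drift}. The
other two follow from the recursion by induction on $i$, since $f$ is
nondecreasing and $D$-Lipschitz and $N_i=DN_{i-1}+1$.

\textbf{Comparison:} The next lemma is the cancellation on which the proof rests.

\begin{lemma}\label{lem:comp}
For real sequences $x,y$ with $x_0=y_0$, and any $k\ge1$,
\[
\sum_{i=1}^k\ind{x_i>y_i}\big(\mu_i(x)-\mu_i(y)\big)
\le(x_{k+1}-y_{k+1})^+-\big(f(x_k)-f(y_k)\big)^+ .
\]
\end{lemma}

\begin{proof}
Put $u_i=(x_i-y_i)^+$ and $v_i=(f(x_i)-f(y_i))^+$. We claim that the $i$th
summand is at most
\[
v_{i-1}-v_i-u_i+u_{i+1}.
\]
If $x_i>y_i$, then $u_i=x_i-y_i$ and $v_i=f(x_i)-f(y_i)$, and the two remaining
differences are at most their positive parts. If $x_i\le y_i$, then the summand
is zero and $u_i=v_i=0$. This proves the claim. Summing over $i$ gives
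$v_0-v_k-u_1+u_{k+1}\le u_{k+1}-v_k$, because $v_0=0$.
\end{proof}

\textbf{Level Crossing:} In steady state, a drift toward a level must be balanced
by probability mass at that level.

\begin{lemma}\label{lem:cross}
For $i\in[b]$ and $a\in\mathbb{R}$,
\begin{align}
\E{\mu_i(\bs);\,\bs_i<a}&\le n\,\P{a\le\bs_i<a+1},\label{eq:below}\\
\E{-\mu_i(\bs);\,\bs_i>a}&\le n\,\P{a-1<\bs_i\le a}.\label{eq:above}
\end{align}
Moreover, for every $k\ge1$,
\begin{equation}\label{eq:flow}
\E{\bs_{k+1}}\le\E{f(\bs_k)}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $(\lceil a\rceil-s_i)^+$ and $(s_i-\lfloor a\rfloor)^+$ have drifts
\begin{gather*}
-\mu_i(s)\ind{s_i<a}+(s_i-s_{i+1})\ind{s_i=\lceil a\rceil},\\
\mu_i(s)\ind{s_i>a}+(f(s_{i-1})-f(s_i))\ind{s_i=\lfloor a\rfloor},
\end{gather*}
respectively. Both drifts have mean zero at $\bs$, and both jump rates are at
most $n$. This gives \eqref{eq:below} and \eqref{eq:above}. For $k<b$, the drift
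of $s_{k+1}+\dots+s_b$ is $f(s_k)-f(s_b)-s_{k+1}$, which gives \eqref{eq:flow}.
For $k\ge b$, we have $\bs_{k+1}=0$.
\end{proof}

\textbf{Location of the Barriers:} We will move the barriers through $T$ unit
steps. Set
\[
T=\lceil\sqrt{mn}\log n\rceil,\qquad \tau=s_{m+1}^*,\qquad
\eta=f(\sigma_{m+1}(T)),\qquad p=\prod_{j=1}^T\frac{n}{n+j}.
\]
The following deterministic estimates are verified in Appendix~\ref{app}.

\begin{lemma}\label{lem:est}
Under the hypotheses of Theorem~\ref{thm:main}, for all large $n$:
\begin{itemize}
\item[(a)] $|\sigma_i(t)-(n-M_i)|\le R_i$ for all $i\in[m]$ and $|t|\le\tau+T$;
\item[(b)] $\sigma_{m+1}(T)\le4n/d^{2m}+2\sqrt{mn}\log n$ and
$\eta\le n^{-m\log n}$;
\item[(c)] $p\le n^{-(m\log n)/3}$.
\end{itemize}
\end{lemma}

\section{Lower Bound}\label{sec:lower}

\subsection{Special Case $(m=1)$}

For $m=1$, we have $\sigma_1(-t)=\lambda-2t$ and $\tau=f(\lambda)$. If $t\ge\tau$
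and $s_1$ is below this barrier, then
$\mu_1(s)=\lambda-s_1-f(s_1)+s_2\ge2t-\tau\ge t$. So $s_1$ is pushed back up at
rate at least $t$. For general $m$, Lemma~\ref{lem:comp} shows that the
coordinates below their barriers are pushed up at this rate on average.

\subsection{General Case}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let
\[
G(t)=\sum_{i=1}^m\P{\bs_i<\sigma_i(-t)},
\]
and take $t\ge\tau$. By \eqref{eq:slope},
$\sigma_{m+1}(-t)\le\tau-t\le0\le\bs_{m+1}$. Apply Lemma~\ref{lem:comp} with
$x=\sigma(-t)$, $y=\bs$ and $k=m$. Its right side is nonpositive, so
\eqref{eq:drift} gives
\[
\sum_{i=1}^m\ind{\bs_i<\sigma_i(-t)}\big(t-\mu_i(\bs)\big)\le0 .
\]
Take expectations, and use \eqref{eq:below} and then \eqref{eq:slope}:
\[
t\,G(t)\le n\sum_{i=1}^m\P{\sigma_i(-t)\le\bs_i<\sigma_i(-t)+1}
\le n\big(G(t-1)-G(t)\big).
\]
That is,
\begin{equation}\label{eq:recG}
G(t)\le\frac{n}{n+t}\,G(t-1).
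\end{equation}
Applying this at $t=\tau+1,\dots,\tau+T$ and using $G(\tau)\le m$, we get
$G(\tau+T)\le mp$. By Lemma~\ref{lem:est}(c), this is at most
$\frac12n^{-(m\log n)/4}$ for large $n$. Outside an event of this probability,
every $i\in[m]$ satisfies $\bs_i\ge\sigma_i(-\tau-T)\ge n-M_i-R_i$, by
Lemma~\ref{lem:est}(a).
\end{proof}

\section{Upper Bound}\label{sec:upper}

\subsection{Special Case $(m=1)$}

For illustration, take $m=1$ and $b=2$. The barriers are $\sigma_1=\lambda+2t$
and $\sigma_2=f(\sigma_1)+t$, with $t>0$. If only $s_1$ exceeds its barrier, then
$\mu_1(s)\le-t$. If only $s_2$ does, then $\mu_2(s)\le-t$. If both do, either
drift may be positive, but $\mu_1(s)+\mu_2(s)=\lambda-s_1-f(s_2)\le-2t$. A larger
buffer adds one term, the flow coming down from level $m+2$, and \eqref{eq:flow}
controls it.

\subsection{General Case}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
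Let
\[
H(t)=\sum_{i=1}^{m+1}\P{\bs_i>\sigma_i(t)},
\]
and take $t\in[T]$. Then $\sigma_i(t)\ge0$ for all $i\in[m+2]$, and
$f(\sigma_{m+1}(t))\le\eta$. Lemma~\ref{lem:comp} with $x=\bs$, $y=\sigma(t)$ and
$k=m+1$, together with \eqref{eq:drift}, gives
\[
\sum_{i=1}^{m+1}\ind{\bs_i>\sigma_i(t)}\big(t+\mu_i(\bs)\big)
\le\bs_{m+2}-f(\bs_{m+1})+\eta .
\]
By \eqref{eq:flow}, the right side has mean at most $\eta$. Take expectations,
and use \eqref{eq:above} and then \eqref{eq:slope}:
\[
t\,H(t)\le\eta+n\sum_{i=1}^{m+1}\P{\sigma_i(t)-1<\bs_i\le\sigma_i(t)}
\le\eta+n\big(H(t-1)-H(t)\big).
\]
(If $b=m$, the event $\{\bs_{m+1}>\sigma_{m+1}(t)\}$ is empty, so
\eqref{eq:above} is not needed for that term.) Therefore
\begin{equation}\label{eq:recH}
H(t)\le\frac{n}{n+t}\,H(t-1)+\frac{\eta}{n}.
\end{equation}
Since $H(0)\le m+1$ and $T\le n$ for large $n$, we get $H(T)\le(m+1)p+\eta$. For
the remaining levels, Markov's inequality and \eqref{eq:flow} give
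\[
\P{\bs_{m+2}\ge1}\le\E{f(\bs_{m+1})}
\le\eta+n\,\P{\bs_{m+1}>\sigma_{m+1}(T)}\le\eta+nH(T).
\]
So $\bs_{m+2}=0$ and $\bs_i\le\sigma_i(T)$ for all $i\in[m+1]$, outside an event
of probability at most
\[
(n+1)H(T)+\eta\le(n+1)(m+3)\,n^{-(m\log n)/3}\le\tfrac12n^{-(m\log n)/4}
\]
for large $n$. Here we used parts (b) and (c) of Lemma~\ref{lem:est}. Parts (a)
and (b) turn $\bs_i\le\sigma_i(T)$ into the stated bounds.
\end{proof}

\section{Conclusion and Future Work}

The steady-state concentration of Power-of-$d$ choices in the sub-Halfin-Whitt
regime follows from one telescoping inequality and level crossing, applied along
explicit barriers. The recursions \eqref{eq:recG} and \eqref{eq:recH} do not use
the relation \eqref{eq:d}, so they are also available for other choices of $d$
and $\lambda$. We bounded every jump rate by $n$, which is wasteful at the low
levels. It would be interesting to see whether level-dependent barriers give the
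true order of the fluctuations there.

\appendix
\section{Proof of Lemma~\ref{lem:est}}\label{app}

Throughout, $n$ is large, and we use \eqref{eq:scale} and $\epsilon d^m=2L$.
Since $d-1\le D\le d$, Bernoulli's inequality and a geometric series give
\begin{equation}\label{eq:N}
(1-m/d)\,d^{i-1}\le N_i\le(1+2/d)\,d^{i-1}\qquad\text{for } i\in[m+1].
\end{equation}
In particular, $(m+1)N_i\le3md^{i-1}$, and
\begin{equation}\label{eq:tau}
\tau\le ne^{-\epsilon N_{m+1}}\le ne^{-2L(1-m/d)}\le2n/d^{2m}.
\end{equation}

\textbf{Part (a).} Let $i\in[m]$ and $|t|\le\tau+T$. We have
$T\le\frac43\sqrt{mn}\log n$ and $\tau\le2n/d^{m+1}$, so \eqref{eq:lip} gives
\[
|\sigma_i(t)-s_i^*|\le4md^{i-1}\sqrt{mn}\log n+\frac{6mn}{d^{m-i+2}} .
\]
Next, $0\le(1-\epsilon)^N-(1-\epsilon N)\le(\epsilon N)^2/2$ for every positive
integer $N$. By \eqref{eq:N}, $|n\epsilon N_i-M_i|\le2mM_i/d$ and
$N_i\le2d^{i-1}$. Since $\epsilon d^{i-1}\le2L/d$ and $2m\le L$, it follows that
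\[
|s_i^*-(n-M_i)|\le\frac{2m}{d}M_i+2\epsilon d^{i-1}M_i
\le\frac{5L}{d}M_i=\frac{10L^2n}{d^{m-i+2}} .
\]
Adding the two estimates and using $m\le L^2$ gives $R_i$.

\textbf{Part (b).} We have $s_m^*\ge n(1-\epsilon N_m)\ge n(1-4L/d)\ge n/2$. So
\eqref{eq:lip} gives $\sigma_m(T)\le s_m^*\,(1+6md^{m-1}T/n)$. Also,
$f(cx)\le c^Df(x)$ for $c\ge1$ and $x\ge0$. Therefore
\[
f(\sigma_m(T))\le\tau\exp(6md^mT/n)\le2\tau,
\]
because $md^mT/n=n^{\gamma-1/2+o(1)}\to0$. By \eqref{eq:tau},
\[
\sigma_{m+1}(T)=f(\sigma_m(T))+T\le\frac{4n}{d^{2m}}+2\sqrt{mn}\log n .
\]
The right side equals $n^{1-2\gamma+o(1)}+n^{1/2+o(1)}$, which is at most
$n^{1-\gamma}$. Hence $\eta\le n^{1-\gamma D}\le n^{-m\log n}$, since
$D=\Omega(\log^2 n)$ and $m=o(\log n)$.

\textbf{Part (c).} For $j\le T\le n/2$, we have
$n/(n+j)\le e^{-j/(n+j)}\le e^{-2j/(3n)}$. Thus
$p\le e^{-T^2/(3n)}\le n^{-(m\log n)/3}$. \qed

\end{document}
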